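# A short proof that a dual quasi-Hopf algebra with a nonzero integral has bijective antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beattie, Iovanov and Raianu proved that the antipode of a dual quasi-Hopf algebra with a nonzero integral is bijective. We give a short proof that uses nothing about integrals beyond their definition. Extending the integral along a coevaluation map shows that every finite-dimensional comodule embeds in a dual comodule. Surjectivity and injectivity of the antipode both follow from this.

## 1. Introduction

**Theorem.** *Let $H$ be a dual quasi-Hopf algebra, of any dimension, over any field $K$. If $H$ has a nonzero left or right integral, or if $H$ is left or right co-Frobenius, then its antipode $S$ is bijective.*

**Previous results.** For Hopf algebras the theorem is due to Radford [R]. Shorter proofs in that case were given by Iovanov [I] and by Iovanov and Raianu [IR]. The latter applies the fundamental theorem of Hopf modules to two structures on the rational dual $\operatorname{Rat}(H^*)$.

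For dual quasi-Hopf algebras, Bulacu and Caenepeel [BC] proved that the hypotheses of the theorem are equivalent. They also showed that under these hypotheses the space $\int_l$ of left integrals is one-dimensional and $S$ is injective. I know of two routes from there to bijectivity.

- Beattie, Iovanov and Raianu [BIR] first proved the theorem. They use the isomorphism $\int_l\otimes H\cong\operatorname{Rat}(H^*)$ and its mirror image, the injectivity of $S$, the distinguished grouplike element, and the projectivity of $H$ as a comodule. These are combined by a long computation with the reassociator.
- Shibata and Shimizu [SS, Theorem 5.2] proved a categorical generalization, recalled in §4.2, using their theory of Nakayama functors for coalgebras (see also [Sh]). To apply it, one must first produce a nonzero finite-dimensional injective or projective comodule from the integral.

**What is new.** The contribution is the proof in §3, which consists of one lemma and two short deductions. It uses none of the results above. It needs no Hopf modules, rational duals, uniqueness of integrals, distinguished grouplike element, projective comodules or Nakayama functors. The injectivity of $S$ is proved rather than quoted. The reassociator enters only through the textbook fact that finite-dimensional comodules have duals on one side.

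Reading off surjectivity from the coefficients of a comodule is an idea from [I, IR]. Splitting a coevaluation against an injective object is a familiar device in tensor categories.

Section 2 recalls standard facts. Section 4 contains two complements that the proof does not use.

## 2. Definitions and standard facts

A *dual quasi-Hopf algebra* [M, §2.4] is a coalgebra $H$ with a unital, not necessarily associative multiplication, such that the multiplication and the unit are coalgebra maps. It is equipped with a convolution-invertible $\varphi\in(H^{\otimes3})^*$, a coalgebra antimorphism $S\colon H\to H$, and $\alpha,\beta\in H^*$. These satisfy $\varphi(x,1,y)=\varepsilon(x)\varepsilon(y)$ and

$$x_1(y_1z_1)\,\varphi(x_2,y_2,z_2)=\varphi(x_1,y_1,z_1)\,(x_2y_2)z_2,\tag{1}$$

$$\varphi(x_1,y_1,z_1w_1)\varphi(x_2y_2,z_2,w_2)=\varphi(y_1,z_1,w_1)\varphi(x_1,y_2z_2,w_2)\varphi(x_2,y_3,z_3),\tag{2}$$

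$$S(h_1)\alpha(h_2)h_3=\alpha(h)1,\qquad h_1\beta(h_2)S(h_3)=\beta(h)1,\tag{3}$$

$$\varphi\big(h_1\beta(h_2),S(h_3),\alpha(h_4)h_5\big)=\varepsilon(h)=\varphi^{-1}\big(S(h_1),\alpha(h_2)h_3,\beta(h_4)S(h_5)\big).\tag{4}$$

*Comodule* means left $H$-comodule, with coaction $m\mapsto m_{-1}\otimes m_0$, and $\operatorname{Hom}$ denotes colinear maps. Every comodule is the union of its finite-dimensional subcomodules. A *left integral* is a functional $T$ with $h_1T(h_2)=T(h)1$, that is, a colinear map $T\colon H\to K$.

The following three facts hold for every dual quasi-Hopf algebra, with or without integrals.

**(A) Every colinear injection $i\colon H\to M$ has a colinear retraction.**

Choose a linear form $\mu$ on $M$ with $\mu i=\varepsilon$. Then $m\mapsto m_{-1}\mu(m_0)$ is such a retraction.

**(B) Finite-dimensional comodules have duals on one side.**

By (1), (2) and the normalization of $\varphi$, comodules form a monoidal category. The tensor product is $\otimes_K$ with the diagonal coaction, and the associativity isomorphism is
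$$(x\otimes y)\otimes z\mapsto\varphi^{-1}(x_{-1},y_{-1},z_{-1})\,x_0\otimes(y_0\otimes z_0).$$
For a finite-dimensional comodule $V$, let $V^\vee$ be the dual space with the coaction determined by
$$\xi_{-1}\,\xi_0(v)=S(v_{-1})\,\xi(v_0)\qquad(\xi\in V^\vee,\ v\in V).\tag{5}$$
Take dual bases $(e_i)$, $(e^i)$, write the coaction of $V$ as $e_i\mapsto\sum_jc_{ij}\otimes e_j$, and define
$$\operatorname{ev}\colon V\otimes V^\vee\to K,\quad e_i\otimes e^j\mapsto\beta(c_{ij}),$$
$$\operatorname{coev}\colon K\to V^\vee\otimes V,\quad 1\mapsto\sum_{i,j}\alpha(c_{ij})\,e^i\otimes e_j.$$
These maps are colinear by (3) at $h=c_{ij}$. The matrix entries of the two zigzag composites $V\to V$ and $V^\vee\to V^\vee$ are the two outer expressions in (4) at $h=c_{ij}$. So both composites are identities. In particular, $\operatorname{coev}\ne0$ when $V\neq0$.

As for any dual object in a monoidal category [EGNO, Proposition 2.10.8], composing with $\operatorname{ev}$ gives natural linear isomorphisms
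$$\begin{aligned}\operatorname{Hom}(M,V^\vee\otimes N)&\cong\operatorname{Hom}(V\otimes M,N),\\ \operatorname{Hom}(M,N\otimes V)&\cong\operatorname{Hom}(M\otimes V^\vee,N)\end{aligned}\tag{6}$$
for all comodules $M,N$. For $N=K$, the first one sends $g\colon M\to V^\vee$ to $\operatorname{ev}\circ(\operatorname{id}\otimes g)$.

**(C) Every colinear map $V^\vee\to W^\vee$ is the transpose of a colinear map $W\to V$.**

By (5), transposition is a linear injection $\operatorname{Hom}(W,V)\to\operatorname{Hom}(V^\vee,W^\vee)$. By (6), both spaces are isomorphic to the finite-dimensional space $\operatorname{Hom}(W\otimes V^\vee,K)$. So the injection is onto.

## 3. Proof of the theorem

To say that $H$ is left co-Frobenius means that there is an injective left $H^*$-module map $\theta\colon H\to H^*$, where $\mu\cdot h=h_1\mu(h_2)$. In that case $\theta(1)$ is a nonzero left integral. The right-hand hypotheses become the left-hand ones for $H^{\mathrm{op,cop}}$, which has the same $S$, with $\alpha,\beta$ exchanged and the arguments of $\varphi$ reversed. So we may assume that there is a left integral $T\ne0$.

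**Lemma.** *Every finite-dimensional comodule $V$ embeds in $W^\vee$ for some finite-dimensional comodule $W$.*

*Proof.* Choose $W$ and a colinear map $f\colon V\to W^\vee$ whose kernel $U$ has the least possible dimension. Suppose that $U\ne0$, and put $X=H\otimes U^\vee$. The colinear map
$$H\xrightarrow{\ \operatorname{id}\otimes\operatorname{coev}\ }H\otimes(U^\vee\otimes U)\cong X\otimes U\subseteq X\otimes V$$
is injective. By (A), $T$ extends along it to a colinear map $b\colon X\otimes V\to K$.

Since $T\neq0$, the map $b$ is nonzero on $X\otimes U$, and hence on $Y\otimes U$ for some finite-dimensional subcomodule $Y\subseteq X$. By (6), the restriction of $b$ to $Y\otimes V$ equals $\operatorname{ev}\circ(\operatorname{id}\otimes g)$ for a colinear map $g\colon V\to Y^\vee$. Then $g(U)\ne0$, so
$$(f,g)\colon V\to W^\vee\oplus Y^\vee=(W\oplus Y)^\vee$$
has a smaller kernel than $f$. This is a contradiction. ∎

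Now let $V$ be any finite-dimensional subcomodule of $H$. It suffices to show that $V\subseteq S(H)$ and $V\cap\ker S=0$.

**Surjectivity.** Embed $V$ in some $W^\vee$. By (5), the coaction of $W^\vee$ takes values in $S(H)\otimes W^\vee$. Hence $\Delta(V)\subseteq S(H)\otimes V$, and $v=v_1\varepsilon(v_2)\in S(H)$ for all $v\in V$.

**Injectivity.** Put $J=V\cap\ker S$. For $v\in J$ we have $S(v_1)\otimes S(v_2)=0$, so $S(v_1)\otimes v_2\in H\otimes J$. By (5), the annihilator $J^\perp$ is therefore a subcomodule of $V^\vee$.

The Lemma, applied to $V^\vee/J^\perp$, shows that $J^\perp$ is the kernel of a colinear map $V^\vee\to W^\vee$. By (C), this map is the transpose of a colinear map $u\colon W\to V$, so its kernel is $u(W)^\perp$. Thus $J=u(W)$ is a subcomodule of $H$, that is, $\Delta(J)\subseteq H\otimes J$. Since $\varepsilon(J)=\varepsilon S(J)=0$, every $v\in J$ satisfies $v=v_1\varepsilon(v_2)=0$.

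This proves the theorem. ∎

## 4. Complements

### 4.1. The hypotheses are equivalent

The theorem has been proved under each hypothesis separately. For completeness, we also recover their equivalence, which is due to [BC]. By the first paragraph of §3, it suffices to show that a left integral $T\neq0$ yields a nonzero right integral and makes $H$ left co-Frobenius.

Equations (3) and (4) at $h=1$ give $S(1)=1$. The integral identity at $S(h)$ therefore reads $TS(h_1)\,S(h_2)=TS(h)\,S(1)$. As $S$ is bijective, $TS$ is a nonzero right integral.

The formula in (A) identifies $M^*$ with $\operatorname{Hom}(M,H)$ for every comodule $M$. So for finite-dimensional $Z$, (6) gives a natural isomorphism
$$\operatorname{Hom}(M,H\otimes Z)\cong(M\otimes Z^*)^*.$$
The right side does not depend on the coaction of $Z$. By Yoneda's lemma, $H\otimes Z\cong H\otimes Z_{\mathrm{triv}}$ naturally in $Z$, where $Z_{\mathrm{triv}}$ is $Z$ with the trivial coaction. Taking $Z=V^\vee$ gives
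$$\operatorname{Hom}(H,V)\cong\operatorname{Hom}(H\otimes V^\vee,K)\cong\operatorname{Hom}(H,K)\otimes V,$$
naturally in the finite-dimensional comodule $V$. Hence $v\mapsto T\otimes v$ defines natural injections $V\to\operatorname{Hom}(H,V)$.

As $V$ runs over the finite-dimensional subcomodules of $H$, these injections glue to an injection $\theta\colon H\to\operatorname{Hom}(H,H)$. By naturality, $\theta(u(h))=u\circ\theta(h)$ for all $u\in\operatorname{Hom}(H,H)$. Under the algebra isomorphism $H^*\cong\operatorname{Hom}(H,H)$, $\mu\mapsto(h\mapsto\mu\cdot h)$, this says that $\theta$ is left $H^*$-linear. So $H$ is left co-Frobenius.

### 4.2. The categorical version

The same lemma proves the following statement. For locally finite linear categories it is [SS, Theorem 5.2].

**Proposition.** *Let $\mathcal C$ be an abelian monoidal category whose objects have finite length, whose tensor product is exact in each variable, and whose unit $\mathbf 1$ is simple. Suppose that all objects have duals on one fixed side, and that $\mathcal C$ has a nonzero injective or projective object. Then $\mathcal C$ is rigid.*

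*Proof.* After reversing the arrows or the tensor product as needed, we may assume that there is a nonzero injective object $I$ and that the duals lie on the side used in (B). The object $E=I\otimes I^\vee$ is injective, since $\operatorname{Hom}(-,E)\cong\operatorname{Hom}(-\otimes I^{\vee\vee},I)$ is exact. The morphism $\operatorname{ev}\colon E\to\mathbf 1$ is nonzero. Coevaluations of nonzero objects are monic, because $\mathbf 1$ is simple.

The proof of the Lemma now applies with $(E,\operatorname{ev})$ in place of $(H,T)$, with length in place of dimension, and with $Y=X$. Applying it twice, we see that every object $V$ is the kernel of a morphism $W^\vee\to Z^\vee$. By (6), this morphism is the dual of some $u\colon Z\to W$. The functor $\operatorname{Hom}(M,(-)^\vee)\cong\operatorname{Hom}(-\otimes M,\mathbf 1)$ sends cokernels to kernels for every $M$, so $V\cong(\operatorname{coker}u)^\vee$. Thus $\operatorname{coker}u$ is a dual of $V$ on the other side. ∎
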